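\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\fp}{\operatorname{f.p.}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\sL}{\mathsf L}
\newcommand{\sB}{\mathsf B}
\newcommand{\se}{\mathsf e}
\newcommand{\sy}{\mathsf y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\eps}{\varepsilon}

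\title[Noncompactness for the fractional Yamabe problem]{Noncompactness for the fractional Yamabe problem\\ on Poincar\'e--Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every non-integer $\gamma>0$, we construct a Poincar\'e--Einstein metric on the $(n+1)$-ball whose conformal infinity is smooth, is not locally conformally flat, and contains a noncompact set of metrics with the same constant fractional curvature $Q_{2\gamma}$.
The volumes of these metrics are unbounded.
The dimension ranges are $n\ge25$ for $\gamma<1$, $n\ge2\gamma+23$ for $1<\gamma<18$, and $n\ge2\gamma+17$ for $\gamma>18$.
The earlier fractional examples, due to Kim, Musso and Wei, have $\gamma<1$ and are not Einstein.

Gong, Kim and Wei computed the Hessian of total $Q$-curvature of integer order from ordinary differential equations for the Taylor series of the ambient metric.
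We apply their method to the global Einstein filling and obtain the Hessian at fractional orders.
We then find a closed formula for its scale derivative on perturbations generated by Weyl tensors.
We also prove that the scattering operator depends smoothly on the boundary metric in the energy norm, and that its Green function is positive near the round metric.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns compactness of conformal metrics of constant fractional curvature on the boundary of an Einstein manifold.
We show that it fails in high dimensions at every non-integer order.

Let $(X^{n+1},g_+)$ be a Poincar\'e--Einstein manifold, that is, a conformally compact manifold with $\Ric_{g_+}=-ng_+$.
Let $g$ represent its conformal infinity.
For $0<\gamma<n/2$, Graham--Zworski \cite{GZ} used the scattering operator of $g_+$ to define a self-adjoint conformally covariant operator $P_g=P_{2\gamma,g}$ with the principal symbol of $(-\Delta_g)^\gamma$.
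We write $Q_{2\gamma,g}\coloneqq P_g1$ and
\[
v\coloneqq\frac n2,\qquad\tau\coloneqq v-\gamma,\qquad p\coloneqq\frac{n+2\gamma}{n-2\gamma},\qquad
c\coloneqq\frac{\Gamma(v+\gamma)}{\Gamma(v-\gamma)},\qquad
\kappa_\gamma\coloneqq\frac{2^{2\gamma-1}\Gamma(\gamma)}{\Gamma(1-\gamma)}.
\]
The metric $u^{2/\tau}g$ has the $Q_{2\gamma}$-curvature of the unit round sphere $(\Sph^n,g_c)$ precisely when
\begin{equation}\label{eq:PDE}
P_gu=cu^p,\qquad u>0.
\end{equation}

\medskip
For $\gamma=1$, this is the Yamabe equation.
Khuri--Marques--Schoen \cite{KMS} used the positive mass theorem to prove compactness for $n\le24$ outside the round conformal class.
Brendle \cite{Br} and Brendle--Marques \cite{BM} gave counterexamples for $n\ge25$, and Gong--Li \cite{GongLi} found examples with unbounded volumes in these dimensions.
Noncompactness is due to Wei--Zhao \cite{WZ} for $\gamma=2$, and to Gong--Kim--Wei \cite{GKW0,GKW} for all larger integers; see \cite{GKW2} for the matching compactness theory.
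In all these cases $P_g$ is a differential operator.

For $0<\gamma<1$, Gonz\'alez--Qing \cite{GQ} posed the fractional Yamabe problem on asymptotically hyperbolic manifolds, using the extension theorem of Chang--Gonz\'alez \cite{CG}.
Existence results appear in \cite{GQ,GW,KMW2,MN}.
Kim--Musso--Wei \cite{KMW3} proved compactness when the boundary has no umbilic point, under conditions on the dimension, the spectrum and the scalar curvature.
This excludes Poincar\'e--Einstein manifolds, whose boundaries are umbilic.
For $\gamma\ge1$, Qing--Raske \cite{QR} proved compactness on a class of locally conformally flat manifolds.

The closest earlier result is the theorem of Kim--Musso--Wei \cite{KMW1}.
They constructed $L^\infty$-unbounded sequences of solutions for $0<\gamma<1$ and $n\ge25$, and also for $n=24$ when $\gamma<\gamma^*\approx0.94$.
Their metric $g_+$ comes from solving a singular Yamabe problem in a freely chosen conformal class on $X$.
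It has constant scalar curvature but is not Einstein.
In the Einstein setting this freedom disappears, since a metric $g$ near $g_c$ has exactly one Einstein filling \cite{GL,CGJQ}.
To our knowledge, it has remained open for every non-integer $\gamma$ whether compactness can fail on a Poincar\'e--Einstein manifold other than hyperbolic space.
For non-integer $\gamma>1$, we know of no earlier counterexample even without the Einstein condition.

\medskip
Our first main result answers this question at all non-integer orders.

\begin{maintheorem}\label{thm:main}
Let $\gamma\in(0,\infty)\setminus\mathbb N$, and let $n$ be an integer with
\begin{equation}\label{eq:range}
n\ge\begin{cases}25&\text{for }0<\gamma<1,\\2\gamma+23&\text{for }1<\gamma<18,\\2\gamma+17&\text{for }\gamma>18.\end{cases}
\end{equation}
There is a Poincar\'e--Einstein metric on the $(n+1)$-ball, with conformal infinity represented by a smooth, non-locally-conformally-flat metric $g$ on $\Sph^n$, such that the following holds.
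For each integer $m\ge1$, equation \eqref{eq:PDE} has smooth solutions $u_{m,j}$ with
\[
\max_{\Sph^n}u_{m,j}\to\infty,\qquad\Vol\bigl(u_{m,j}^{2/\tau}g\bigr)\to m\Vol(g_c)\qquad\text{as }j\to\infty.
\]
The operator $P_g$ is coercive and has a positive Green function, and $g$ may be taken in any given $C^\infty$ neighborhood of $g_c$.
The same conclusions hold for $n=24$ and all $\gamma$ sufficiently close to $1/2$.
\end{maintheorem}

\begin{remark}
In particular, the solution set is unbounded in $H^\gamma$.
We do not claim that the dimension ranges are optimal.
The range $n\ge\max\{25,2\gamma+23\}$ and the case $n=24$ rest on the short calculations in Appendix \ref{app:arith}.
The improvement for $\gamma>18$ uses the computer-assisted certificate \cite[Proposition C.2]{GKW}.
\end{remark}

The second main result is the fractional counterpart of \cite[Theorem 2]{GKW} on the sphere.
For $g$ near $g_c$, let $\mathcal Q(g)\coloneqq\int_{\Sph^n}Q_{2\gamma,g}\,dv_g$.
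We write $D^2\mathcal Q(h,h)$ for its second derivative along $g_c\exp(sg_c^{-1}h)$ at $s=0$.
On transverse-traceless (TT) tensors, $\nabla^*\nabla+2$ has the eigenvalues $\lambda_\ell\coloneqq\ell(\ell+n-1)$, $\ell\ge2$.
Let $\psi_\ell(r)$ and $\Phi(r)$ be the solutions, regular at $r=0$, of
\begin{equation}\label{eq:ODEs}
\psi_\ell''+n\coth r\,\psi_\ell'=\frac{\lambda_\ell\psi_\ell}{\sinh^2r},\qquad
\Phi''+n\coth r\,\Phi'+(v^2-\gamma^2)\Phi=0,
\end{equation}
normalized by $\psi_\ell\to1$ and $\Phi\sim(2e^{-r})^\tau$ as $r\to\infty$.
We set
\begin{equation}\label{eq:K}
e_\ell\coloneqq\psi_\ell'^2+\frac{\lambda_\ell\psi_\ell^2}{\sinh^2r},\qquad
K(r)\coloneqq\cosh r\int_r^\infty\frac{\sinh s}{\cosh^2s}\bigl(\Phi'^2+(v^2-\gamma^2)\Phi^2\bigr)\,ds.
\end{equation}

\begin{maintheorem}\label{thm:hessian}
Let $\gamma\notin\mathbb N$ and $n>2\gamma+4$.
The first variation of $Q_{2\gamma}$ at $g_c$ vanishes in TT directions, and distinct TT eigenspaces are orthogonal for $D^2\mathcal Q$.
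On the eigenspace of $\lambda_\ell$,
\begin{equation}\label{eq:multiplier}
D^2\mathcal Q(h,h)=-\fm_\gamma(\ell)\|h\|_{L^2}^2,\qquad
\fm_\gamma(\ell)\coloneqq\frac{\kappa_\gamma}{4n}\fp\int_0^\infty Ke_\ell\sinh^nr\,dr.
\end{equation}
\end{maintheorem}

\noindent The finite part is the constant term, as $\epsilon\to0$, of the integral over $\{2e^{-r}>\epsilon\}$.
The divergent terms are multiples of $\epsilon^{2j-2\gamma}$, and there are none when $\gamma<1$.

The third main result evaluates the scale derivative of this Hessian.
In stereographic coordinates, $g_c=\Omega^2\delta$, where $\delta$ is the Euclidean metric, $\Omega\coloneqq2/(1+t)$ and $t\coloneqq|x|^2$.
For a nonzero algebraic Weyl tensor $W$, let $(H_W)_{ij}\coloneqq W_{ikjl}x^kx^l$.
Put
\[
a\coloneqq n+4,\qquad\Lambda_m\coloneqq m(m+a-1),\qquad\Xi_m\coloneqq m(m+a),\qquad N_i(\Xi)\coloneqq\prod_{j=0}^{i-1}(\Xi-\Xi_j).
\]
Let $f\mapsto\hat f$ be the degree-preserving linear bijection of polynomials given by
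\begin{equation}\label{eq:hat}
(1+t)^i\longmapsto\prod_{j=0}^{i-1}\frac{\Lambda+(j+2)(n+1-j)}{(j+2)(v-j-1)}\qquad(i<v).
\end{equation}
The product $\hat f(\Lambda_m)\hat f(\Lambda_{m+1})$ is invariant under $m\mapsto-m-a$.
It therefore has a unique expansion
\begin{equation}\label{eq:newton}
\hat f(\Lambda_m)\hat f(\Lambda_{m+1})=\sum_i\mathsf c_iN_i(\Xi_m).
\end{equation}
Finally, $(x)_i$ denotes the rising factorial, and
\begin{equation}\label{eq:eb}
\se_b\coloneqq\sum_{l=0}^b\binom bl\sy_1\cdots\sy_l\int_0^1(1-s^2)^ls^{2b-2l}\,ds,\qquad
\sy_l\coloneqq\frac{(v-l+1)(v-l+\frac12)}{(v-l)^2-\gamma^2}.
\end{equation}

\begin{maintheorem}\label{thm:closed}
Let $\gamma\notin\mathbb N$, $d=2M+2$, and
\begin{equation}\label{eq:integrable}
n>2d+2\max\{\gamma,1\}.
\end{equation}
There is $C>0$ such that, for every polynomial $f$ of degree at most $M$, the tensors $h\coloneqq f(t)H_W$ and $\bar h_\eps\coloneqq\Omega^2h(\eps\,\cdot)$ satisfy
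\begin{equation}\label{eq:Sigma}
\partial_\eps\big|_{\eps=1}D^2\mathcal Q(\bar h_\eps,\bar h_\eps)=-C\,\Sigma(f),\qquad
\Sigma(f)\coloneqq\sum_{i=0}^{2M}\mathsf c_i\frac{(3)_i^2(v+2)_i}{(v-2-i)_i}\,\se_{i+2}.
\end{equation}
\end{maintheorem}

\noindent Here $D^2\mathcal Q$ is extended to $\bar h_\eps$ by continuity.
We prove that the conclusions of Theorem \ref{thm:main} hold whenever the quadratic form $\Sigma$ is indefinite.

\medskip
\noindent\textbf{Novelty of the paper.}
The main idea comes from Gong--Kim--Wei \cite{GKW}.
In TT directions the linearized Einstein equation is a scalar ODE, the normal equation determines the averaged second variation of the volume density, and a Wronskian removes the second variation of the scalar extension.
We also use their method of selecting a nondegenerate critical point from an indefinite scale derivative.
Related ODE reductions appear in \cite{Mat,GMS}.
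The perturbations $f(t)H_W$ and the reduction scheme originate in \cite{Br,BM}, and solutions with many bubbles were used in \cite{GongLi}.

The first difficulty is that $P_g$ is nonlocal in the metric as well as in the function.
A change of $g$ on a small ball changes the Einstein filling everywhere.
For $\gamma>1$, moreover, the maximum principle in $X$ no longer gives positivity of solutions directly; compare Case--Chang \cite{CC}.
We prove that $g\mapsto P_g$ is smooth in the energy norm.
Naturality and a theorem of Taylor \cite{Ta} turn this into continuity of the full symbol, which gives positivity of the Green function.
A barrier argument then bounds the effect of distant changes of $g$ on a concentrated bubble.

The second difficulty is to determine signs for a continuum of orders.
The integrals in \cite{KMW1} were evaluated by Fourier transform, and those in \cite{GKW} by telescoping a sum whose length is the order.
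We instead decompose into spherical harmonics, where the scale derivative couples only consecutive degrees.
This reduces all the integrals to the energies of harmonic polynomials, which two Pohozaev identities evaluate.
One cubic test polynomial then covers the whole range $n\ge\max\{25,2\gamma+23\}$.

\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{sec:prelim} recalls the Einstein filling and the scattering operator.
Section \ref{sec:dependence} studies their dependence on $g$.
Sections \ref{sec:hessian} and \ref{sec:weyl} prove Theorems \ref{thm:hessian} and \ref{thm:closed}.
Section \ref{sec:signs} proves that $\Sigma$ is indefinite and selects the perturbation.
Section \ref{sec:reduction} constructs solutions with several bubbles, and Section \ref{sec:proof} proves Theorem \ref{thm:main}.
Appendix \ref{app:arith} contains the arithmetic for the test polynomials.

\section{Preliminaries}\label{sec:prelim}
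Unless stated otherwise, $\gamma\notin\mathbb N$ and $n>2\gamma+4$.
We fix $\sigma$ with $\max\{n-1,2\tau\}<\sigma<n$; in particular, $\sigma>2\gamma+3$.
We also fix a smooth function $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and put $\chi_R(x)\coloneqq\chi(|x|/R)$.

\subsection{Einstein fillings and the scattering operator}
On the open ball $X$, the hyperbolic metric is
\[
g_H=dr^2+\sinh^2r\,g_c=\rho^{-2}\bigl(d\rho^2+(1-\rho^2/4)^2g_c\bigr),\qquad\rho\coloneqq2e^{-r}.
\]
Norms on $X$ refer to $g_H$.
Let $w\coloneqq1/\cosh r$, which is comparable to $\rho$, and let $C^j_s\coloneqq w^sC^{j,1/2}(X)$.

For a metric $g$ on $\Sph^n$, let $g_\rho=\sum_{2j<n}g_{(2j)}\rho^{2j}$ be its Fefferman--Graham expansion \cite{FG}.
The coefficients are natural local tensors of $g$.
For $g$ near $g_c$, the metric
\[
\hat g_+\coloneqq g_H+\chi(2\rho)\rho^{-2}\bigl(g_\rho-(1-\rho^2/4)^2g_c\bigr)
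\]
satisfies $|\Ric_{\hat g_+}+n\hat g_+|=O(\rho^n)$.
We use the theorem of Graham--Lee in the following form.

\begin{lemma}\label{lem:filling}
For $L$ large, there are a $C^L$ neighborhood $\cV$ of $g_c$ and a smooth map $\cV\ni g\mapsto q_g\in C^3_\sigma$ such that $q_{g_c}=0$ and $g_+\coloneqq\hat g_++q_g$ is Einstein.
\end{lemma}
\begin{proof}
The Einstein operator for $\hat g_++q$, in the Bianchi gauge relative to $\hat g_+$, is a smooth map from a neighborhood of $(g_c,0)$ in $C^L\times C^3_\sigma$ to $C^1_\sigma$.
Its $q$-derivative at $(g_c,0)$ is an isomorphism because $0<\sigma<n$, and its small zeros are Einstein metrics; see \cite{GL,Bi,Lee}.
The implicit function theorem applies.
\end{proof}

We shall increase $L$ and shrink $\cV$ finitely many times.
For smooth $g$, the metric $g_+$ has a polyhomogeneous compactification \cite{CDLS}.
Let $\sL_g\coloneqq-\Delta_{g_+}-(v^2-\gamma^2)$.
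Since $\sL_{g_c}\ge\gamma^2$, the operator $\sL_g:H^2(X)\to L^2(X)$ is invertible for $g\in\cV$.
For smooth $g$ and $f$, the \emph{Poisson extension} of $f$ is the unique solution of $\sL_gu=0$ with
\begin{equation}\label{eq:poisson}
u=\sum_{0\le j<\gamma}\rho^{\tau+2j}\mathsf p_jf+\rho^{v+\gamma}\bigl(\mathsf S_gf+o(1)\bigr),
\end{equation}
and $P_g\coloneqq-2\gamma\kappa_\gamma\mathsf S_g$ \cite{GZ}.
Here $\mathsf p_0=1$, each $\mathsf p_j$ is a natural differential operator of order $2j$, and the expansion can be differentiated in $r$.
The geodesic boundary coordinates of $g_+$ and $\hat g_+$ differ by $O(\rho^{\sigma+1})$, so either set may be used in \eqref{eq:poisson}.

By \cite[Theorem 1.3]{CGJQ}, every metric in a $C^6$ neighborhood of $g_c$ has exactly one Poincar\'e--Einstein filling.
Hence, if $g$ and $g'=e^{2\omega}\Psi^*g$ are smooth metrics in $\cV$, with $\Psi$ a diffeomorphism, then
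\begin{equation}\label{eq:natural}
P_{g'}\bigl(e^{-\tau\omega}\Psi^*f\bigr)=e^{-(v+\gamma)\omega}\Psi^*P_gf.
\end{equation}

\subsection{The Euclidean formulation and bubbles}
A smooth, compactly supported, trace-free symmetric tensor $k$ on $\R^n$ is \emph{admissible} if $g_k\coloneqq\Omega^2\exp(k)\in\cV$.
We then put $P_ku\coloneqq\Omega^{v+\gamma}P_{g_k}(\Omega^{-\tau}u)$.
This operator is symmetric with respect to $dx$, and $P_0=(-\Delta)^\gamma$.
Multiplication by $U\coloneqq\Omega^\tau$ identifies $H^\gamma(\Sph^n)$ with $\cH\coloneqq\dot H^\gamma(\R^n)$.
The maps $T_{x_0,\lambda}u\coloneqq\lambda^{-\tau}u((\cdot-x_0)/\lambda)$ are isometries of $\cH$.
By \eqref{eq:natural},
\begin{equation}\label{eq:scaling}
T_{x_0,\lambda}^*P_kT_{x_0,\lambda}=P_{k(x_0+\lambda\,\cdot)}
\end{equation}
whenever both tensors are admissible.

For $z=(\xi,\eps)$, the bubble $U_z\coloneqq T_{\xi,\eps}U$ solves $P_0U_z=cU_z^p$.
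Let
\[
L_z\coloneqq P_0-pcU_z^{p-1},\qquad\cK_z\coloneqq\operatorname{span}\{\partial_\alpha U_z:1\le\alpha\le n+1\},
\]
where $\partial_\alpha$ denotes a derivative in $z$.
The eigenvalues $\Gamma(\ell+v+\gamma)/\Gamma(\ell+v-\gamma)$ of $P_{g_c}$ increase strictly to infinity and equal $pc$ at $\ell=1$.
Thus $\ker L_z=\cK_z$, and $L_z$ is an isomorphism from $\cK_z^\perp$ onto the annihilator of $\cK_z$ in $\cH^*$.

We call a set $\mathcal Z\subset\cH$ \emph{regular} if $\{Z/U:Z\in\mathcal Z\}$ is bounded in $C^\infty(\Sph^n)$.
The functions $U_z$ and $\partial_\alpha U_z$ form a regular set when $z$ ranges over a compact set.

\section{Dependence of the scattering operator on the metric}\label{sec:dependence}

\subsection{Smoothness and positivity}
We write $\sB_g(f,f')\coloneqq\int_{\Sph^n}f'P_gf\,dv_g$.

\begin{proposition}\label{prop:smooth}
The map $g\mapsto\sB_g$ extends to a smooth map from $\cV$ to the bounded bilinear forms on $H^\gamma(\Sph^n)$.
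\end{proposition}
\begin{proof}
Let $\mathsf D\coloneqq(1-\Delta_{g_c})^{1/2}$, $N\coloneqq\lceil\gamma\rceil$, and
\[
Ef\coloneqq\sum_{j<N}\rho^{\tau+2j}\mathsf p_j\,\chi(4\rho\mathsf D)f.
\]
This function is supported in $\{\rho\le1/2\}$.
For $\chi_1\in C_c^\infty([0,\infty))$, the spectral theorem gives
\begin{equation}\label{eq:square}
\int_0^1\rho^{2(s-\gamma)}\|\chi_1(\rho\mathsf D)f\|_{H^s}^2\frac{d\rho}\rho\le C\|f\|_{H^\gamma}^2
\qquad\text{if }s>\gamma\text{ or }\chi_1=0\text{ near }0.
\end{equation}
Let $\hat\sL$ be the analogue of $\sL_g$ for $\hat g_+$.
On $\{\rho\le1/2\}$,
\begin{equation}\label{eq:Lhat}
\hat\sL=-(\rho\partial_\rho-\tau)(\rho\partial_\rho-n+\tau)-\rho^2(\Delta_{g_\rho}+\mathsf b\,\rho\partial_\rho),
\end{equation}
where $\mathsf b=\rho^{-1}\partial_\rho\log\sqrt{\det g_\rho}$ is smooth in $\rho^2$.
The operators $\mathsf p_j$ are defined so that the terms of $\hat\sL Ef$ with no derivative on the cutoff cancel below order $\rho^{\tau+2N}$.
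Hence $\hat\sL Ef$ is a finite sum of terms
\[
\rho^{\tau+i}A_i(\rho)\chi_1(\rho\mathsf D)f,
\]
where $A_i(\rho)$ is a bounded family of differential operators of order at most $i$, and either $i=2N$ or $\chi_1=0$ near $0$.
The volume form is comparable to $\rho^{-n-1}d\rho\,dv_{g_c}$, so \eqref{eq:square} gives $\|\hat\sL Ef\|_{L^2(X)}\le C\|f\|_{H^\gamma}$.

After tangential integration by parts, the pairing of such a term with the $j$th term of $Ef'$ is at most
\[
C\int_0^1\rho^{i+2j-2\gamma}\|\chi_1(\rho\mathsf D)f\|_{H^{i+2j-N}}\|\chi(4\rho\mathsf D)f'\|_{H^N}\frac{d\rho}\rho\le C\|f\|_{H^\gamma}\|f'\|_{H^\gamma}.
\]
We also have $\|w^{\sigma/2}Ef\|_{H^2(X)}\le C\|f\|_{L^2}$, since $\sigma>2\gamma$ and $\rho^s\|\chi_1(\rho\mathsf D)f\|_{H^s}\le C\|f\|_{L^2}$ for $s\ge0$.
Passing from $\hat g_+$ to $g_+$ changes the coefficients and the volume form by $O(w^\sigma)$.
The two preceding bounds therefore hold for $\sL_g$ and $dv_{g_+}$ as well.

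For smooth data the Poisson extension is $u=Ef-\sL_g^{-1}\sL_gEf$, and thus
\begin{equation}\label{eq:energyest}
\|u-Ef\|_{H^2(X)}+\|w^{\sigma/2}u\|_{H^2(X)}\le C\|f\|_{H^\gamma}.
\end{equation}
Green's formula for $u-Ef$ and $Ef'$, together with \eqref{eq:poisson}, gives
\[
\sB_g(f,f')=\kappa_\gamma\int_X\bigl(Ef'\,\sL_gEf-\sL_gEf'\,\sL_g^{-1}\sL_gEf\bigr)\,dv_{g_+}.
\]
Each estimate above involves finitely many derivatives of the coefficients, and these depend smoothly on $g\in C^L$.
The right-hand side is therefore smooth in $g$ as a bounded form.
\end{proof}

We write $\mathsf d$ for the round distance.

\begin{proposition}\label{prop:green}
For smooth $g\in\cV$, the following statements hold with uniform constants.
\begin{enumerate}
\item The form $\sB_g$ is coercive on $H^\gamma$, the kernel of $P_g$ is $O(\mathsf d^{-n-2\gamma})$ off the diagonal, and $\|P_gf\|_{L^\infty}\le C\|f\|_{C^{2n}}$.
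\item The Green function satisfies $C^{-1}\mathsf d^{2\gamma-n}\le G_g\le C\mathsf d^{2\gamma-n}$.
\item Every nonzero solution $u\in H^\gamma$ of $P_gu=cu_+^p$ is positive and smooth.
\end{enumerate}
\end{proposition}
\begin{proof}
Coercivity follows from Proposition \ref{prop:smooth}, which also shows that $P_g$ and $P_g^{-1}$ are smooth in $g$ as operators between $H^{\pm\gamma}$.

Taylor \cite{Ta} proved that a bounded operator $A$ on $L^2(\Sph^n)$ lies in $OPS^0_{1,0}$ if and only if $\Psi\mapsto\Psi^*A(\Psi^*)^{-1}$ is norm-smooth on the identity component of the M\"obius group.
It suffices to check smoothness near the identity.
By the open mapping theorem, each symbol seminorm of $A$ is bounded by the norms of finitely many derivatives of this map at the identity.

By \eqref{eq:natural}, $\Psi^*P_g(\Psi^*)^{-1}=P_{\Psi^*g}$ for $\Psi$ near the identity.
The map $\Psi\mapsto\Psi^*g\in C^L$ is smooth, and its derivatives of order $j$ depend continuously on $g\in C^{L+j+1}$.
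We apply Taylor's theorem to $\mathsf D^{-\gamma}P_g\mathsf D^{-\gamma}$ and $\mathsf D^\gamma P_g^{-1}\mathsf D^\gamma$.
It follows that $P_g^{\pm1}\in OPS^{\pm2\gamma}_{1,0}$.
It also follows that, after increasing $L$ and shrinking $\cV$, any given finite set of seminorms of $P_g^{\pm1}-P_{g_c}^{\pm1}$ is as small as we wish.
The standard kernel estimates now give (1), and $|G_g-G_{g_c}|\le\epsilon\,\mathsf d^{2\gamma-n}$ with $\epsilon$ small.
Since $G_{g_c}$ is a positive multiple of the chordal distance to the power $2\gamma-n$, this proves (2).

In (3), the identity $u=cP_g^{-1}u_+^p$ and (2) give a positive lower bound for $u$.
Fix $q\ge p+1$.
For large $A$, the Hardy--Littlewood--Sobolev inequality makes $f\mapsto cP_g^{-1}(\mathbf1_{\{u>A\}}u^{p-1}f)$ a contraction on both $L^{p+1}$ and $L^q$.
The function $P_g^{-1}(\mathbf1_{\{u\le A\}}u^p)$ is bounded, so $u\in L^q$.
Taking $q$ large gives $u\in L^\infty$.
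Since $P_g^{-1}$ gains $2\gamma$ derivatives in the H\"older--Zygmund scale, $u$ is smooth.
\end{proof}

\subsection{Distant changes of the metric}

\begin{proposition}\label{prop:local}
Fix $\beta\in(0,\tau)$.
After shrinking $\cV$, the following holds.
Let $k,k'$ be admissible tensors that agree on $B_{r_0}(x_0)$, and let $T=T_{x_0,\lambda}$ with $\lambda\le1$.
For $Z,Z'$ in a regular set $\mathcal Z$,
\[
\|(P_k-P_{k'})TZ\|_{\cH^*}\le C\lambda^\beta,\qquad
|\langle(P_k-P_{k'})TZ,TZ'\rangle|\le C\lambda^{2\beta}.
\]
The constant depends on $x_0,r_0,\mathcal Z$, but not on $k,k',\lambda$.
\end{proposition}
\begin{proof}
We work on the sphere, with $g=g_k$, $g'=g_{k'}$ and $\mathsf d=\mathsf d(\cdot,x_0)$.
Set $\alpha\coloneqq(\tau+\beta)/2<\tau$ and
\[
[f]\coloneqq\min\bigl\{\|f\|_{H^\gamma},\ \sup\mathsf d^{2\alpha}|f|\bigr\}.
\]
We first prove that
\begin{equation}\label{eq:localform}
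|(\sB_g-\sB_{g'})(f,f')|\le C[f][f']\qquad\text{for }f,f'\in C_c^\infty(B_{r_0/2}(x_0)).
\end{equation}

Let $u$ be the Poisson extension of $f$ for $g$, and $u'$ that of $f'$ for $g'$.
Let $\mathsf I_g\coloneqq(\langle du,du'\rangle_{g_+}-(v^2-\gamma^2)uu')\,dv_{g_+}$, and define $\mathsf I_{g'}$ likewise.
We integrate by parts on $\{\rho>\epsilon\}$, using the equation of $u$ in $\mathsf I_g$ and that of $u'$ in $\mathsf I_{g'}$.
By \eqref{eq:poisson}, the boundary terms consist of powers $\epsilon^{2j-2\gamma}$, a constant, and $o(1)$.
Comparing the constants gives
\[
(\sB_g-\sB_{g'})(f,f')=\kappa_\gamma\fp\int_X(\mathsf I_g-\mathsf I_{g'}).
\]
Choose a cutoff $\zeta\in C^\infty(\overline X)$ that vanishes near $\overline{B_{r_0/2}(x_0)}\subset\partial X$, with $\{\zeta\ne1\}$ contained in the collar over $B_{r_0}(x_0)$.
There $\hat g_+=\hat g_+'$, so $|g_+-g_+'|\le C(w^\sigma+\zeta^2)$ on $X$.
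Thus \eqref{eq:localform} follows from the estimate
\begin{equation}\label{eq:weighted}
\|w^{\sigma/2}u\|_{H^1(X)}+\|\zeta u\|_{H^1(X)}\le C[f],
\end{equation}
which also shows that the last integral converges absolutely.
The bound by $\|f\|_{H^\gamma}$ follows from \eqref{eq:energyest}, because the kernel of $\chi(4\rho\mathsf D)$ is $O(\rho^\infty)$ away from the diagonal.

For the other bound, assume $|f|\le\mathsf d^{-2\alpha}$.
Put $\Upsilon\coloneqq1-\tanh r\cos\mathsf d$, which is comparable to $\rho^2+\mathsf d^2$, and $\mathsf w\coloneqq w^\tau\Upsilon^{-\alpha}$.
The functions $\cosh r$ and $\Upsilon\cosh r$ both satisfy $\nabla^2V=Vg_H$, and differentiation gives
\[
\sL_{g_c}\mathsf w=(\tau-\alpha)\Bigl(\tau-\alpha+1+\frac{2\alpha}\Upsilon\Bigr)w^2\mathsf w.
\]
Each derivative of $\mathsf w$ along $\Sph^n$ costs a factor $C\Upsilon^{-1/2}$.
By \eqref{eq:Lhat} and Lemma \ref{lem:filling}, we have $|(\sL_g-\sL_{g_c})\mathsf w|\le\epsilon w^2\Upsilon^{-1}\mathsf w$, where $\epsilon$ is small if $\cV$ is small.
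Hence $\sL_g\mathsf w>0$, and the maximum principle for $u/\mathsf w$ yields $|u|\le C\mathsf w$.
Interior estimates give the same bound for $|du|$.
The first term of \eqref{eq:weighted} is then bounded, because $\sigma>2\gamma$ and $\sigma-2\gamma+n>4\tau>4\alpha$ imply
\[
\int_0^1\int_{\Sph^n}\rho^{\sigma-2\gamma-1}(\rho+\mathsf d)^{-4\alpha}\,dv_{g_c}\,d\rho<\infty.
\]

We now know that $u=O(w^\tau)$ near $\operatorname{supp}\zeta$.
Suppose that $u=O(w^s)$ near the support of a cutoff $\zeta_1$ that vanishes near $\operatorname{supp}f$.
Then $\sL_g(\zeta_1u)=O(w^{s+1})$.
For a fixed $s'\in(\tau,v+\gamma)$ and small $\cV$, one has $\sL_gw^{s'}\ge C^{-1}w^{s'}$, and $\zeta_1u=o(w^{s'})$ by \eqref{eq:poisson}.
If $s'\le s+1$, the maximum principle gives $|\zeta_1u|\le Cw^{s'}$.
Finitely many steps with nested cutoffs reach an exponent greater than $v$.
This proves \eqref{eq:weighted} and \eqref{eq:localform}.

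Finally, use a fixed cutoff to write $TZ/U=f_1+f_2$, with $f_1$ supported in $B_{r_0/8}(x_0)$.
Then
\begin{equation}\label{eq:split}
[f_1]\le C\lambda^\beta,\qquad\|f_1\|_{L^1}+\|f_2\|_{C^{2n}}\le C\lambda^\tau.
\end{equation}
Split any test function into a part supported in $B_{r_0/2}(x_0)$ and a part vanishing on $B_{r_0/4}(x_0)$.
Applying \eqref{eq:localform} to the first part and Proposition \ref{prop:green}(1) to the second, we see that $(\sB_g-\sB_{g'})(f_1,\cdot)$ is $O(\lambda^\beta)$ in $H^{-\gamma}$.
Together with \eqref{eq:localform} and \eqref{eq:split}, this gives both assertions.
\end{proof}

\section{Second variation of total \texorpdfstring{$Q_{2\gamma}$}{Q}-curvature}\label{sec:hessian}
We follow the steps of \cite[Section 3]{GKW}, with global solutions on $X$ in place of Taylor series.

\begin{proof}[Proof of Theorem \ref{thm:hessian}]
The form $D^2\mathcal Q$ is $O(n+1)$-invariant, and distinct TT eigenspaces have distinct Casimir eigenvalues.
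They are therefore orthogonal.
Let $h$ be a TT eigentensor with eigenvalue $\lambda_\ell$, normalized so that $|h|^2$ has mean one.
Write $\psi=\psi_\ell$.
Let $g_+(s)$ be the filling of $g_c\exp(sg_c^{-1}h)$, and let $u(s)$ be the Poisson extension of $1$, so that $u(0)=\Phi$.

The expansion \eqref{eq:poisson} of $u(s)$ can be differentiated in $s$ after pairing with a fixed spherical harmonic.
Indeed, $u-E1$ is smooth in $s$ with values in $C^2_{s'}$ for each fixed $s'\in(\tau,v+\gamma)$.
After tangential integration by parts in \eqref{eq:Lhat}, its component solves the unperturbed radial ODE.
The source is $O(\rho^{v+\gamma+\epsilon})$ for some $\epsilon>0$, and so are its $s$-derivatives.

\medskip
We begin with the first variation.
The tensor $\sinh^2r\,\psi h$ is TT for $g_H$, as is every radial multiple of $h$.
For this tensor the linearized Einstein equation is the first equation in \eqref{eq:ODEs}, which is the equation of \cite[Proposition 3.1]{GKW} in the ambient variable $-\rho^2/2$.
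The tensor is bounded near $r=0$, so it is smooth there.
Its difference from $\partial_s\hat g_+|_{s=0}$ is TT and lies in $C^3_\sigma$.
Uniqueness for the linearized equation in Lemma \ref{lem:filling} gives $\partial_sg_+|_{s=0}=\sinh^2r\,\psi h$.
This variation does not change the Laplacian of a radial function.
Hence $\partial_su|_{s=0}=0$, and the first variation of $Q_{2\gamma}$ vanishes.

\medskip
At order $s^2$, we average the Einstein equation and $\sL_gu=0$ over $O(n+1)$.
The second variations of $g_+$ and $u$ enter linearly, so only their averages matter.
The $dr^2$ component of the averaged metric variation is $O(\rho^\sigma)$.
We remove it by changing $r$ by $O(s^2\rho^\sigma)$, which does not affect \eqref{eq:poisson}.
The averaged equations may thus be computed, through order $s^2$, from
\[
dr^2+\sinh^2r\,e^{2s^2\vartheta(r)/n}g_c\exp(s\psi g_c^{-1}h),\qquad\Phi+s^2u_2(r).
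\]
At the origin, $\vartheta=O(r^{-1})$ and $\vartheta'=O(r^{-2})$.
At infinity, $\vartheta$ is an even polynomial in $\rho$ plus $O(\rho^\sigma)$.
Its constant term vanishes because the boundary volume form is fixed.

The spheres $\{r=\text{const}\}$ have mean curvature $n\coth r+s^2\vartheta'$.
The squared norm of their trace-free second fundamental form has mean $s^2\psi'^2/4$.
By the second variation of total scalar curvature, their mean scalar curvature is
\[
\sinh^{-2}r\Bigl(n(n-1)-s^2\bigl(2(n-1)\vartheta+\tfrac14\lambda_\ell\psi^2\bigr)\Bigr).
\]
The Riccati and Gauss equations therefore read
\[
\vartheta''+2\coth r\,\vartheta'=-\frac{\psi'^2}4,\qquad
(n-1)\Bigl(\coth r\,\vartheta'+\frac\vartheta{\sinh^2r}\Bigr)=\frac18\Bigl(\psi'^2-\frac{\lambda_\ell\psi^2}{\sinh^2r}\Bigr).
\]
Their sum is
\begin{equation}\label{eq:theta}
\mathcal D\vartheta\coloneqq\vartheta''+(n+1)\coth r\,\vartheta'+\frac{n-1}{\sinh^2r}\vartheta=-\frac{e_\ell}8.
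\end{equation}

The scalar equation is $\sL_{g_c}u_2=\vartheta'\Phi'$, so
\[
\bigl(\sinh^nr\,(\Phi u_2'-\Phi'u_2)\bigr)'=-\vartheta'\Phi\Phi'\sinh^nr.
\]
At infinity, the constant term of this Wronskian is $-2\gamma$ times the coefficient of $\rho^{v+\gamma}$ in $u_2$.
Consequently,
\begin{equation}\label{eq:wronskian}
D^2\mathcal Q(h,h)=-2\kappa_\gamma\|h\|_{L^2}^2\fp\int_0^\infty\vartheta'\Phi\Phi'\sinh^nr\,dr.
\end{equation}

It remains to eliminate $\vartheta$.
The function $\mathsf T\coloneqq\Phi'^2+(v^2-\gamma^2)\Phi^2$ satisfies
\begin{equation}\label{eq:Kode}
K-\coth r\,K'=\mathsf T,\qquad\mathsf T'=-2n\coth r\,\Phi'^2.
\end{equation}
Hence the adjoint of $\mathcal D$ for the measure $\sinh^nr\,dr$ satisfies
\[
\mathcal D^*K=K''+(n-1)\coth r\,K'-nK=-\tanh r\,\mathsf T'-n\mathsf T=\frac n2\Delta_{g_H}\Phi^2.
\]
Integration by parts and \eqref{eq:theta} show that the finite part in \eqref{eq:wronskian} equals $(8n)^{-1}\fp\int Ke_\ell\sinh^nr\,dr$.
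The boundary terms vanish at $r=0$.
At infinity they are sums of powers $\rho^{2j-2\gamma}$ and $o(1)$, and so have no constant term.
\end{proof}

\begin{lemma}\label{lem:holomorphic}
Let $1<\nu<v$.
The function $\gamma\mapsto\fm_\gamma(\ell)$ extends holomorphically to $\{0<\operatorname{Re}\gamma<\nu\}$, and $|\fm_\gamma(\ell)|\le C\ell^{2\nu}$ locally uniformly there.
At an integer $\gamma=N<v-2$, it is a multiple, independent of $\ell$, of the eigenvalue of the Hessian of total $Q_{2N}$-curvature.
\end{lemma}
\begin{proof}
We claim that
\begin{equation}\label{eq:eexp}
e_\ell=\sum_{1\le j<\nu}e_{\ell,j}\rho^{2j}+O\bigl((\ell\rho)^{2\nu}\bigr),\qquad|e_{\ell,j}|\le C\ell^{2j}.
\end{equation}
For $j<\nu$, the coefficient of $\rho^{2j}$ in $\psi_\ell$ is a polynomial of degree $j$ in $\lambda_\ell$.
On $\{\ell\rho\le1\}$, the sum of these terms solves \eqref{eq:ODEs} up to $O((\ell\rho)^{2\nu})$.
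Since $\Delta_{g_H}\rho^{2\nu}\le-2\nu(n-2\nu)\rho^{2\nu}$, the maximum principle bounds the remainder by $C(\ell\rho)^{2\nu}$.
The ODE gives the same bound for its $r$-derivative.

On $\{\ell\rho\ge1\}$, we use that $\sinh^2r\,\psi_\ell'^2-\lambda_\ell\psi_\ell^2$ decreases from zero, and that $0\le\psi_\ell\le\psi_1\le C\rho\sinh r$.
These facts give $e_\ell\le C(\ell\rho)^2$, which completes the proof of \eqref{eq:eexp}.

The functions $\Phi$ and $K$ are holomorphic in $\gamma$.
Locally in $\gamma$, the function $K\sinh^nr$ is a finite sum of terms $k_j(\gamma)\rho^{2j-2\gamma}$, with $k_j$ holomorphic, plus $O(\rho^{-1})$.
By \eqref{eq:eexp}, the finite part in \eqref{eq:multiplier} has at most simple poles at the integers.
The zeros of $\kappa_\gamma$ cancel them, and the stated bound follows.

As $\gamma\to N$, the same reasoning reduces \eqref{eq:wronskian} to a multiple of the coefficient of $\rho^0$ in $\vartheta'\Phi\Phi'\sinh^nr$.
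Put $\tilde\rho=-\rho^2/2$, $\Phi=\rho^{v-N}f_N$ and $\Theta=4\vartheta$.
This coefficient is then proportional to the coefficient of $\tilde\rho^{N-1}$ in
\[
(1+\tilde\rho/2)^n\,\partial_{\tilde\rho}\Theta\,\bigl(\tfrac12(N-v)f_N^2-\tilde\rho f_N\partial_{\tilde\rho}f_N\bigr).
\]
Up to a constant factor, this is the Hessian formula \cite[(3.12)]{GKW}.
\end{proof}

\section{Quadratic energy of variations generated by Weyl tensors}\label{sec:weyl}
In this section we assume \eqref{eq:integrable} and fix $\nu$ with $\max\{\gamma,1\}<\nu<v-d$.

\subsection{The quadratic energy}
The functional
\[
\mathcal J(g,u)\coloneqq\frac12\sB_g(u,u)-\frac c{p+1}\int_{\Sph^n}u_+^{p+1}\,dv_g
\]
is $C^2$ on $\cV\times H^\gamma$, and $(g_c,1)$ is a critical point.
Indeed, the metric derivative is rotation invariant, hence a multiple of $\int\operatorname{tr}h$, and it vanishes along homotheties.

For a smooth compactly supported trace-free tensor $k$, let $P'[k]$ and $P''[k]$ be the first two derivatives of $P_{sk}$ at $s=0$.
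Criticality and \eqref{eq:scaling} give
\begin{equation}\label{eq:critical}
\langle P'[k]U_z,U_z\rangle=0\qquad\text{for all }z.
\end{equation}
Differentiating in $z$ shows that $P'[k]U_z$ annihilates $\cK_z$.
We define a symmetric bilinear form $\cE$ by
\begin{equation}\label{eq:E}
\cE(k,k)\coloneqq\frac14\langle P''[k]U,U\rangle-\frac12\bigl\langle P'[k]U,L_{(0,1)}^{-1}P'[k]U\bigr\rangle.
\end{equation}
This is the stationary value, in the scalar variable, of the quadratic Taylor term of $\mathcal J$.

\begin{lemma}\label{lem:E}
One has $\cE(k,k)=\frac14D^2\mathcal Q(\bar k,\bar k)$, where $\bar k$ is the TT part of $\Omega^2k$.
The form $\cE$ extends by continuity to trace-free polynomial tensors of degree at most $d$, and affine tensors lie in its kernel.
\end{lemma}
\begin{proof}
By \eqref{eq:natural} and criticality, the Hessian of $\mathcal J$ annihilates all the directions $(\mathcal L_Yg_c+2\omega g_c,-\tau\omega)$.
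We may therefore replace $\Omega^2k$ by $\bar k$, for which the mixed term vanishes by Theorem \ref{thm:hessian}.
This proves the formula.
By Lemma \ref{lem:holomorphic}, $\cE$ is continuous for the $H^\nu(\Sph^n)$ norm of $\Omega^2k$.

For a polynomial tensor $h$ of degree at most $d$, inversion gives
\[
\|\Omega^2(\chi_{2R}-\chi_R)h\|_{H^s}\le CR^{d+s-v}
\]
for integers $s\ge0$, and hence for $s=\nu$ by interpolation.
Thus $\Omega^2\chi_Rh\to\Omega^2h$ in $H^\nu$.
An affine tensor equals $\mathcal L_Y\delta$ for a quadratic vector field $Y$.
If it is trace-free, it is the limit, in the same sense, of the trace-free parts of $\mathcal L_{\chi_RY}\delta$.
These have zero TT part.
\end{proof}

For a trace-free polynomial tensor $h$ of degree at most $d$, we define the polynomial
\[
F_h(\xi,\eps)\coloneqq\cE\bigl(h(\xi+\eps\,\cdot),h(\xi+\eps\,\cdot)\bigr).
\]
For functions on $\Sph^n$, let $\varphi_\ell$ denote the spherical harmonic component of degree $\ell$, and put
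\[
\fM(\varphi,\varphi')\coloneqq\sum_{\ell\ge2}\fm_\gamma(\ell)\int_{\Sph^n}\varphi_\ell\varphi'_\ell.
\]
Let $h=f(t)H_W$.
By \cite[Lemmas 5.1 and 5.2]{GKW}, $\Omega^2h$ is TT.
In terms of the polar angle $\phi$, the operator $\nabla^*\nabla+2$ acts on the profile $tf(t)$ by $-\partial_\phi^2-(n-1)\cot\phi\,\partial_\phi+2n\sin^{-2}\phi$.
The components of $H_W$ are harmonic quadratics, so this is also the action of $-\Delta_{g_c}$ on each function $h_{ij}$.
Since $|\Omega^2h|_{g_c}^2=\sum h_{ij}^2$, Theorem \ref{thm:hessian} gives
\begin{equation}\label{eq:components}
\cE(h,h')=-\frac14\sum_{i,j}\fM(h_{ij},h'_{ij})
\end{equation}
for all sums $h,h'$ of such tensors of degree at most $d$.

\subsection{Harmonic polynomials and the scale derivative}
Comparing coefficients in \eqref{eq:eb}, we see that $\se_b=\se_b(v)$ is determined by
\begin{equation}\label{eq:erec}
\se_0=1,\qquad(2b+1)\se_b(v)=1+\frac{bv(2v-1)}{(v-1)^2-\gamma^2}\,\se_{b-1}(v-1).
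\end{equation}

\begin{lemma}\label{lem:harmonic}
Let $Y$ be a homogeneous harmonic polynomial on $\R^n$ of degree $b$, with $2\le b\le d$.
For $0<\gamma<\nu$, integers included,
\[
\fM(Y,Y)=\frac{\gamma c}{2n}\,b\,\se_b\,\|Y\|_{L^2(\Sph^n)}^2.
\]
\end{lemma}
\begin{proof}
Since $Y\in H^\nu(\Sph^n)$, both sides are holomorphic in $\gamma$ by Lemma \ref{lem:holomorphic}.
We may therefore assume $0<\gamma<1$.
Then
\[
\fM(Y,Y)=\frac{\kappa_\gamma}{4n}\int_XK|d\tilde Y|^2\,dv_{g_H},
\]
where $\tilde Y=\sum\psi_\ell Y_\ell$ is the hyperbolic Poisson integral of $Y$.
We use half-space coordinates $(x,y)$, in which $\cosh r=(1+t+y^2)/(2y)$.
The Poisson kernel is radial in $x$, so the mean value property gives $\tilde Y(x,y)=Y(x)$.

Normalize $\int_{\Sph^{n-1}}Y^2=1$.
Then
\[
\int_{\Sph^{n-1}}|\nabla Y|^2=2b(v+b-1),\qquad\|Y\|^2_{L^2(\Sph^n)}=2^{n-1}B(v+b,v-b),
\]
where $B$ is the beta function.
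Since $\cosh r$ is affine in $t$, \eqref{eq:Kode} implies $K_{tt}=2n\Phi_t^2$.
Two integrations by parts in $t$ give
\[
\fM(Y,Y)=\frac{b\kappa_\gamma}{2(v+b)}\iint y^{1-n}\Phi_t^2t^{v+b}\,dt\,dy=\frac{4^\tau b}{8(v+b)}I_b(v).
\]
Here we have written $\Phi=(2y)^\tau V$ and set
\[
I_b(v)\coloneqq\langle t^b|\nabla_xV|^2\rangle,\qquad
\langle\varphi\rangle\coloneqq\kappa_\gamma\iint\varphi\,y^{1-2\gamma}t^{v-1}\,dt\,dy.
\]

The function $V=V^{(v)}$ is the bounded solution of $\operatorname{div}(y^{1-2\gamma}\nabla V)=0$ with boundary value $(1+t)^{-\tau}$.
At $y=0$ it satisfies $-\kappa_\gamma y^{1-2\gamma}V_y=4^\gamma c(1+t)^{-v-\gamma}$.
It decays like $(1+t+y^2)^{-\tau}$ and $b<\tau$, so we may test the equation with $t^bV$ and with $t^bx\cdot\nabla_xV$.
Putting $J_b(v)\coloneqq4^\gamma cB(v+b,v-b)$, we obtain
\begin{align*}
\langle t^b|\nabla V|^2\rangle-2b(v+b-1)\langle t^{b-1}V^2\rangle&=J_b(v),\\
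(2b+1)I_b(v)-(v+b)\langle t^b|\nabla V|^2\rangle&=-\frac{\tau(v+b)}vJ_b(v).
\end{align*}
Differentiation in $t$ raises the dimension of a radial solution by two, so $\partial_tV^{(v-1)}=-(\tau-1)V^{(v)}$.
Hence $I_{b-1}(v-1)=4(\tau-1)^2\langle t^{b-1}V^2\rangle$, and
\[
(2b+1)I_b(v)=(v+b)\Bigl(\frac\gamma vJ_b(v)+\frac{b(v+b-1)}{2(\tau-1)^2}I_{b-1}(v-1)\Bigr).
\]
The same identity holds for each pair $(b-j,v-j)$ with $0\le j\le b$.
Moreover,
\[
\frac{J_b(v)}{J_{b-1}(v-1)}=\frac{v+\gamma-1}{\tau-1}\cdot\frac{(v+b-1)(v+b-2)}{(2v-1)(2v-2)}.
\]
It follows that $vI_b/(\gamma(v+b)J_b)$ satisfies \eqref{eq:erec}, and so equals $\se_b$.
Substitution proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
By \eqref{eq:components}, it suffices to show that $\fM(\varphi,x\cdot\nabla\varphi)$ is a positive multiple of $\Sigma(f)$, where $\varphi=f(t)Y$ and $Y$ is a nonzero harmonic quadratic.

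The field $x\cdot\nabla$ is the round gradient of the first spherical harmonic $\zeta\coloneqq(t-1)/(t+1)$.
It couples only consecutive degrees.
Put $\zeta_\ell(\varphi)\coloneqq\int\zeta\varphi_\ell\varphi_{\ell+1}$.
Expanding $\Delta_{g_c}(\zeta\varphi_\ell)$ gives
\[
\int\varphi_{\ell+1}\,x\cdot\nabla\varphi_\ell=-\ell\zeta_\ell(\varphi),\qquad
\int\varphi_\ell\,x\cdot\nabla\varphi_{\ell+1}=(\ell+n)\zeta_\ell(\varphi).
\]
Therefore
\begin{equation}\label{eq:jacobi}
\fM(\varphi,x\cdot\nabla\varphi)=\sum_\ell B_\ell\zeta_\ell(\varphi),\qquad
B_\ell\coloneqq(\ell+n)\fm_\gamma(\ell)-\ell\fm_\gamma(\ell+1).
\end{equation}
For the functions below, $\zeta_\ell(\varphi)=O(\ell^{2d-n-1})$, so the summation by parts leaves no term at infinity.

Let $Y$ be harmonic and homogeneous of degree $b$.
Then
\[
(1+t)^iY=2^i(1-\zeta)^{-b-i}(1-\zeta^2)^{b/2}Y(x/|x|).
\]
Its component of degree $b+m$ is a multiple of $C_m(\zeta)(1-\zeta^2)^{b/2}Y(x/|x|)$.
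Here $C_m$ is the Gegenbauer polynomial for the weight $(1-\zeta^2)^{v+b-1}$, with $C_m(1)=1$.
In this weighted inner product, Rodrigues' formula and the three-term recurrence give
\[
\frac{\langle(1-\zeta)^{-b-i},C_m\rangle}{\langle(1-\zeta)^{-b-i},1\rangle}=\frac{(b+i)_m}{(n+b-i)_m},\qquad
\frac{\langle\zeta C_m,C_{m+1}\rangle}{\|C_m\|^2\|C_{m+1}\|^2}=\frac{(n+2b)_m}{m!\,\|1\|^2}.
\]
Taking $i=0$, we find that $\zeta_{b+m}(Y)$ is a positive constant times
\[
\omega^{(b)}_m\coloneqq\frac{(n+2b)_m(b)_m(b+1)_m}{m!\,(n+b)_m(n+b+1)_m}.
\]
Taking $b=2$ and evaluating the beta integrals, we find $(fY)_{m+2}=\hat f(\Lambda_m)Y_{m+2}$, with $\hat f$ as in \eqref{eq:hat}.
By \eqref{eq:newton} and \eqref{eq:jacobi}, $\fM(\varphi,x\cdot\nabla\varphi)$ is thus a positive multiple of
\begin{equation}\label{eq:doublesum}
\sum_i\mathsf c_i\sum_mB_{m+2}\,\omega^{(2)}_mN_i(\Xi_m).
\end{equation}

The factor $N_i(\Xi_m)$ vanishes for $m<i$, and
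\[
\omega^{(2)}_{m+i}N_i(\Xi_{m+i})=\frac{(a)_{2i}(2)_i(3)_i}{(a-1)_i(a-2)_i}\,\omega^{(i+2)}_m.
\]
The inner sum in \eqref{eq:doublesum} is therefore the one attached to a harmonic polynomial $Y$ of degree $b=i+2\le d$.
For such $Y$ we have $x\cdot\nabla Y=bY$.
We apply \eqref{eq:jacobi} to $\fM$, and also to the $L^2$ product, for which $B_\ell=n$.
Lemma \ref{lem:harmonic} then gives
\[
\sum_mB_{b+m}\omega_m^{(b)}=\frac{\gamma c}2\,b\,\se_b\sum_m\omega_m^{(b)}.
\]
By Dixon's formula \cite[(16.4.4)]{DLMF},
\[
\sum_m\omega_m^{(b)}=\frac{\Gamma(v+b+1)\Gamma(n+b+1)\Gamma(n+b)\Gamma(v-b)}{\Gamma(n+2b+1)\Gamma(v+1)\Gamma(v)\Gamma(n)}.
\]
Combining the last three displays, we see that \eqref{eq:doublesum} equals $\gamma c\,\Sigma(f)\sum_m\omega_m^{(2)}$.
\end{proof}

\section{Signs of the scale derivative and coefficient choice}\label{sec:signs}
Put $\mathsf r_b\coloneqq\se_{b+1}/\se_b$.

\begin{lemma}\label{lem:ratios}
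Let $0<\gamma<v-8$ and $b\le7$.
Then $\mathsf r_b$ is nondecreasing in $\gamma$ and in $b$, and
\begin{equation}\label{eq:ratiobound}
\mathsf r_b\le1+\frac{2b+2}{2b+3}(\sy_{b+1}-1).
\end{equation}
\end{lemma}
\begin{proof}
With $u=v-l$, the number $\sy_l-1=(\frac32u+\frac12+\gamma^2)/(u^2-\gamma^2)$ is positive and increases with $l$ and with $\gamma$.
Let $\pi_l$ be the $l$th summand in \eqref{eq:eb} divided by $\se_b$.
Pascal's rule and the beta integral give
\[
\mathsf r_b=1+\sum_{l=0}^b\pi_l\,\frac{2l+2}{2b+3}(\sy_{l+1}-1),
\]
which proves \eqref{eq:ratiobound}.
Each ratio $\pi_{l+1}/\pi_l$ increases with $\gamma$, so the $\pi$-mean of an increasing sequence does too.
This proves monotonicity in $\gamma$.

The sequence $\mathsf u_l\coloneqq\sy_1\cdots\sy_l$ is log-convex.
Put $(\mathcal T\mathsf u)_l\coloneqq s^2\mathsf u_l+(1-s^2)\mathsf u_{l+1}$.
Then
\[
\mathsf u_l(\mathcal T^2\mathsf u)_l-(\mathcal T\mathsf u)_l^2=(1-s^2)^2(\mathsf u_l\mathsf u_{l+2}-\mathsf u_{l+1}^2)\ge0.
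\]
Replacing $\mathsf u$ by $\mathcal T^j\mathsf u$ under the integral in \eqref{eq:eb} turns $\se_b$ into $\se_{b+j}$.
The Cauchy--Schwarz inequality gives $\se_{b+1}^2\le\se_b\se_{b+2}$.
\end{proof}

\begin{theorem}\label{thm:indefinite}
In the range \eqref{eq:range}, the form $\Sigma$ is indefinite for $M=3$.
For $n=24$ and $\gamma$ near $1/2$, it is indefinite for $M=4$.
In all these cases \eqref{eq:integrable} holds.
\end{theorem}
\begin{proof}
The last assertion is immediate.
Since $\Sigma(1)=\se_2>0$, we need a negative direction.
The case $n=24$ is Lemma \ref{lem:24}.

Suppose that $n\ge\max\{25,2\gamma+23\}$.
We choose
\begin{equation}\label{eq:test}
\hat f(\Lambda)=(10\Lambda-7a)(\Lambda-\Lambda_4)(\Lambda-\Lambda_{12})
\end{equation}
and set
\begin{equation}\label{eq:ti}
t_i\coloneqq\mathsf c_i\prod_{j=0}^{i-1}\frac{(3+j)^2(a+2j)}{17-2j},\qquad
A_i\coloneqq t_0+\dots+t_i,\qquad
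q_i\coloneqq\frac{17-2i}{n-6-2i}\,\mathsf r_{i+2}.
\end{equation}
Summation by parts gives
\begin{equation}\label{eq:abel}
\frac{\Sigma(f)}{\se_2}=\sum_{i=0}^6t_i\,q_0\cdots q_{i-1}
=\sum_{i=0}^5A_i\,q_0\cdots q_{i-1}(1-q_i)+A_6\,q_0\cdots q_5.
\end{equation}

We claim that $q_i\le1$ for $0\le i\le5$.
By Lemma \ref{lem:ratios}, it suffices to bound $q_i$ at $\bar\gamma\coloneqq(n-23)/2\ge\gamma$.
If $n=25$, then $\bar\gamma=1$.
There \eqref{eq:erec} gives $\se_b=(v-1)/(v-1-b)$, and so $q_i=1$.
If $n\ge26$, then $\bar\gamma\ge3/2$ and $u\coloneqq v-3-i\ge5$.
By \eqref{eq:ratiobound},
\[
1-q_i\ge\frac{\bar\gamma u+\bar\gamma^2-\frac{2i+6}{2i+7}\bigl(\frac32u+\frac12+\bar\gamma^2\bigr)}{u(u+\bar\gamma)}.
\]
The numerator is at least $\frac1{17}(\frac32u+\frac12+\bar\gamma^2)-\frac12>0$, which proves the claim.
For $i=0$ we have $u=\bar\gamma+17/2$, and the bound reads
\begin{equation}\label{eq:q0}
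1-q_0\ge\frac{(7\bar\gamma-9)u+\bar\gamma^2-3}{7u(u+\bar\gamma)}>
\begin{cases}0.017&\text{for }n=26,27,\\0.089&\text{for }n\ge28.\end{cases}
\end{equation}

Since $\mathsf r_6\ge\mathsf r_5$, we also have $q_4\ge\varkappa q_3$, where $\varkappa\coloneqq\frac9{11}\cdot\frac{n-12}{n-14}<1$.
Inserting Lemma \ref{lem:partial} in \eqref{eq:abel} yields
\[
\frac{\Sigma(f)}{\se_2|A_0|}\le-(1-q_0)+q_0q_1q_2\bigl(-0.6+1.09q_3-0.509\varkappa q_3^2\bigr).
\]
The last bracket increases with $q_3\in[0,1]$, so it is at most $0.49-0.509\varkappa$.
This number is negative for $n=25$, less than $0.01$ for $n=26,27$, and less than $0.074$ for all $n$.
By \eqref{eq:q0}, $\Sigma(f)<0$.

\medskip
It remains to treat $\gamma>18$ and $n\ge2\gamma+17$.
The matrix $(\Sigma_{ij})$ of $\Sigma$ in the basis $1,t,t^2,t^3$ is rational in $(n,\gamma)$.
Let $\widehat S$ be the normalized scale-derivative matrix of \cite[Section 6]{GKW}, which is defined in the same basis for integer orders $N$.
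Its entries are rational in $(n,N)$ \cite[Theorem 6.5]{GKW}.

The proof of Theorem \ref{thm:closed} applies to $\fM$ at integer orders as well.
By Lemma \ref{lem:holomorphic}, $(\Sigma_{ij})$ is therefore a multiple of $\widehat S$ at all integer points with $n>2N+16$.
These points are Zariski dense, so $\Sigma_{00}\widehat S_{ij}=\widehat S_{00}\Sigma_{ij}$ identically.

For $(b_1,b_2,b_3)=(150,-29,1)$, \cite[Proposition C.2]{GKW} expresses
\[
\Bigl(\sum_{i=1}^3\widehat S_{0i}b_i\Bigr)^2-\widehat S_{00}\sum_{i,j=1}^3\widehat S_{ij}b_ib_j
\]
as a quotient of polynomials.
The numerator has nonnegative coefficients in $N-18$ and $n-2N-17$, and a positive constant term.
The denominator is a product of factors that are positive for $N\ge1$ and $n\ge2N+17$.
This discriminant is thus positive at the real value $N=\gamma$.
Hence $\widehat S$ is indefinite there, and so is $\Sigma$.
\end{proof}

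The next argument adapts the proof of \cite[Proposition 5.7]{GKW}.

\begin{proposition}\label{prop:seed}
Assume \eqref{eq:integrable}, and suppose that $\Sigma$ is indefinite.
There is a trace-free polynomial tensor $h=H_W+O(|x|^4)$ of degree at most $d$, with $W\ne0$, such that $(0,1)$ is a nondegenerate critical point of $F_h$.
\end{proposition}
\begin{proof}
For $l=1,2$, define a Weyl tensor by $W_{ijij}=\mathbf1_{\{j\equiv i\pm l\bmod n\}}-2/(n-1)$ for $i\ne j$, with all components not related to these by symmetry equal to zero.
The two tensors are linearly independent.
They are invariant under sign changes and cyclic permutation of the coordinates.
Choose a basis $W_1,W_2$ of their span for which $H_{W_1},H_{W_2}$ are orthonormal in $L^2(\Sph^{n-1})$.
We consider $h=f_1H_{W_1}+f_2H_{W_2}$ with $\deg f_l\le M$, and the quadratic forms
\[
S(h)\coloneqq\partial_\eps F_h(0,1),\qquad S_1(h)\coloneqq(\eps\partial_\eps)^2F_h(0,1),\qquad S_2(h)\coloneqq\Delta_\xi F_h(0,1).
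\]
By symmetry, $\nabla_\xi F_h(0,\eps)=0$ and $D_\xi^2F_h(0,1)$ is a multiple of the identity.
We therefore need $S(h)=0$ and $S_1(h)S_2(h)\ne0$.

By \eqref{eq:components} and Theorem \ref{thm:closed}, $S(h)=-C(\Sigma(f_1)+\Sigma(f_2))$ with $C>0$.
This form is indefinite and has rank at least four.
By \cite[Lemma 5.6]{GKW}, the zero set of an indefinite form of rank at least three is not covered by finitely many proper subspaces and zero sets of quadratic forms that are not multiples of it.
It thus suffices to show that $S_1$ and $S_2$ are not multiples of $S$.

On a pair of homogeneous tensors of degrees $d_1,d_2$, the entry of $S_1$ is $d_1+d_2$ times that of $S$.
If $S_1$ were a multiple of $S$, the factor would be $4$, and all entries of $S$ outside the block $d_1=d_2=2$ would vanish.
Then $S$ would be semidefinite, a contradiction.

Next, $S_2(h)=2\sum_i\cE(\partial_ih,\partial_ih)+2\cE(h,\Delta h)$.
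For $H=H_{W_1}$, the tensors $\partial_iH$ are affine, $\Delta H=0$, and $\Delta(tH)=2aH$.
Lemma \ref{lem:E} gives
\[
S_2(H+stH)=4as\,\cE(H,H)+O(s^2).
\]
Since $4\cE(H,H)=S(H)\ne0$, the form $S_2$ is nonzero and vanishes at a vector where $S$ does not.
\end{proof}

\section{Lyapunov--Schmidt reduction at several points}\label{sec:reduction}
We fix $h$ as in Proposition \ref{prop:seed}, and a small closed ball $\mathcal U$ about $(0,1)$ that contains no other critical point of $F_h$.
We use Proposition \ref{prop:local} with a fixed $\beta\in(d,\tau)$, and write $h_R\coloneqq\chi_Rh$.

\subsection{Expansion near one point}

\begin{lemma}\label{lem:expansion}
As $R=2^j\to\infty$, the limit $f_Z\coloneqq\lim P'[h_R]Z$ exists in $\cH^*$, uniformly on regular sets.
The limit $\mathcal A(z)\coloneqq\frac14\lim\langle P''[h_R]U_z,U_z\rangle$ exists in $C^1(\mathcal U)$.

Fix $x_0$, $r_0$ and a sufficiently small $\mu>0$.
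Let $\lambda=2^{-J}r_0$, $\eta\coloneqq\mu\lambda^d$ and $T=T_{x_0,\lambda}$.
If $k$ is admissible and equals $\eta h((x-x_0)/\lambda)$ on $B_{r_0}(x_0)$, then, as $J\to\infty$,
\begin{align*}
T^*(P_k-P_0)TZ&=\eta f_Z+o(\eta)&&\text{in }\cH^*,\text{ uniformly on regular sets},\\
\tfrac12\langle(P_k-P_0)TU_z,TU_z\rangle&=\eta^2\mathcal A(z)+o(\eta^2)&&\text{in }C^1(\mathcal U).
\end{align*}
\end{lemma}
\begin{proof}
For $R\ge1$, the tensors $k_l\coloneqq R^{-d}\chi_l\,h(R\,\cdot)$, $l=1,2$, are bounded in $C^\infty$ and agree on $B_1(0)$.
Put $T_R\coloneqq T_{0,1/R}$ and $\Delta_R(s)\coloneqq T_R^*(P_{sk_2}-P_{sk_1})T_R$.
On a small interval $|s|\le s_0$, Proposition \ref{prop:local} gives
\[
\|\Delta_R(s)Z\|_{\cH^*}\le CR^{-\beta},\qquad|\langle\Delta_R(s)Z,Z'\rangle|\le CR^{-2\beta}.
\]
By Proposition \ref{prop:smooth}, the $s$-derivatives of $\Delta_R$ up to any fixed order $N$ are bounded uniformly in $R$, if $s_0$ is small.
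Fix $\beta'\in(d,\beta)$.
For $N$ large, the interpolation inequality $\|\cdot\|_{C^2}\le C\|\cdot\|_{C^0}^{1-2/N}\|\cdot\|_{C^N}^{2/N}$ gives the same two bounds for $\Delta_R'$ and $\Delta_R''$, with $\beta'$ in place of $\beta$.

For $\eta R^d\le s_0$, let $P^{\eta,R}\coloneqq T_R^*P_{\eta R^dk_1}T_R$.
By \eqref{eq:scaling}, $P^{\eta,2R}-P^{\eta,R}=\Delta_R(\eta R^d)$.
Also $P^{\eta,R}=P_{\eta h_R}$ when $R$ is fixed and $\eta$ is small.
Since $\Delta_R(0)=0$, Taylor's formula and \eqref{eq:critical} yield
\begin{align*}
\|(P^{\eta,2R}-P^{\eta,R})Z\|_{\cH^*}&\le C\eta R^{d-\beta'},\\
\|\langle(P^{\eta,2R}-P^{\eta,R})U_z,U_z\rangle\|_{C^1(\mathcal U)}&\le C\eta^2R^{2(d-\beta')}.
\end{align*}
These bounds are summable over dyadic $R$.
Dividing by $\eta$ and $\eta^2$ and letting $\eta\to0$ proves that the two limits exist.

Now let $R_*=2^J$, so that $\eta R_*^d=\mu r_0^d\le s_0$.
By Proposition \ref{prop:local} and \eqref{eq:scaling}, replacing $T^*P_kT$ by $P^{\eta,R_*}$ causes errors $O(\lambda^\beta)=o(\eta)$ and $O(\lambda^{2\beta})=o(\eta^2)$ in the two expansions.
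Replacing $R_*$ by a fixed dyadic $R$ causes errors $O(\eta R^{d-\beta'})$ and $O(\eta^2R^{2(d-\beta')})$.
We expand $P_{\eta h_R}$ in $\eta$, use \eqref{eq:critical}, and let first $J\to\infty$ and then $R\to\infty$.
\end{proof}

The functional $f_{U_z}$ annihilates $\cK_z$.
Let $\hat\phi_z\coloneqq-L_z^{-1}f_{U_z}\in\cK_z^\perp$.
By \eqref{eq:scaling}, \eqref{eq:E} and Lemma \ref{lem:E},
\[
F_h(z)=\mathcal A(z)+\langle f_{U_z},\hat\phi_z\rangle+\tfrac12\langle L_z\hat\phi_z,\hat\phi_z\rangle.
\]
This expression is stationary in $\hat\phi_z$, so
\begin{equation}\label{eq:gradF}
\partial_\alpha F_h=\partial_\alpha\mathcal A+\langle f_{\partial_\alpha U_z},\hat\phi_z\rangle-\frac{cp(p-1)}2\int_{\R^n}U_z^{p-2}\partial_\alpha U_z\,\hat\phi_z^2\,dx.
\end{equation}

\subsection{Solutions that persist under perturbation}

\begin{proposition}\label{prop:step}
Let $k_0$ be admissible and vanish on an open ball $B$.
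Let $m,j\ge1$ and $\epsilon>0$.
There are an admissible tensor $k$ and $\epsilon'>0$ with the following properties.
\begin{enumerate}
\item The difference $k-k_0$ is supported in $B$, $\|g_k-g_{k_0}\|_{C^j}<\epsilon$, and the Weyl tensor of $g_k$ is nonzero at some point of $B$.
\item If $k'$ is admissible and $\|g_{k'}-g_k\|_{C^L}<\epsilon'$, then \eqref{eq:PDE} for $g_{k'}$ has a smooth solution $u$ with $\max u>1/\epsilon$ and $|\Vol(u^{2/\tau}g_{k'})-m\Vol(g_c)|<\epsilon$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose disjoint balls $B_{3r_0}(x_i)\subset B$ for $1\le i\le m$.
With $\lambda=2^{-J}r_0$ and $\eta=\mu\lambda^d$, put
\[
k\coloneqq k_0+\eta\sum_{i=1}^m\chi_{r_0}(x-x_i)\,h\Bigl(\frac{x-x_i}\lambda\Bigr).
\]
Since $\deg h\le d$, each derivative of $k-k_0$ is $O(\mu)$ uniformly in $\lambda$.
The two-jet of $k$ at $x_1$ is a nonzero multiple of that of $H_W$ at $0$.
Thus (1) holds for a small $\mu$, which we now fix.
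All asymptotic statements below refer to $\lambda\to0$ and are uniform in $\mathbf z=(z_1,\dots,z_m)\in\mathcal U^m$.
We set
\begin{gather*}
T_i\coloneqq T_{x_i,\lambda},\qquad V_i\coloneqq T_iU_{z_i},\qquad V\coloneqq\sum_iV_i,\qquad Z_{i\alpha}\coloneqq T_i\partial_\alpha U_{z_i},\\
\cK\coloneqq\operatorname{span}\{Z_{i\alpha}\},\qquad\mathcal R\coloneqq P_kV-cV^p,\qquad\mathcal L\coloneqq P_k-pcV^{p-1}.
\end{gather*}

We first estimate the interactions.
For $l\ne i$, the splitting \eqref{eq:split} and Proposition \ref{prop:green}(1) give $\langle P_kV_l,Z_{i\alpha}\rangle=O(\lambda^{2\tau})$.
We have $|Z_{i\alpha}|\le CV_i$ everywhere.
On $B_{r_0}(x_l)$ we have $V-V_l\le C\lambda^\tau\le CV_l$, and outside these balls $V\le C\lambda^\tau U$.
Since $\int V_l^p=O(\lambda^\tau)$, the H\"older and Sobolev inequalities give
\[
\Bigl\|V^p-\sum_lV_l^p\Bigr\|_{\cH^*}+\|(V^{p-1}-V_i^{p-1})Z_{i\alpha}\|_{\cH^*}=O(\lambda^\tau),\qquad
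\int(V^p-V_i^p)Z_{i\alpha}=O(\lambda^{2\tau}).
\]
Because $\lambda^\tau=o(\eta)$, Lemma \ref{lem:expansion} now yields
\begin{equation}\label{eq:residual}
\begin{gathered}
\mathcal R=\eta\sum_i(T_i^*)^{-1}f_{U_{z_i}}+o(\eta),\qquad
T_i^*\mathcal LZ_{i\alpha}=\eta f_{\partial_\alpha U_{z_i}}+o(\eta),\\
\langle\mathcal R,Z_{i\alpha}\rangle=\eta^2\partial_\alpha\mathcal A(z_i)+o(\eta^2).
\end{gathered}
\end{equation}
The same lemma, applied to $Z\in C_c^\infty$, and density show that
\begin{equation}\label{eq:strong}
(T_i^*\mathcal LT_i-L_{z_i})\phi\to0\quad\text{in }\cH^*,\text{ uniformly for }\phi\text{ in compact subsets of }\cH.
\end{equation}

\medskip
We next show that $\mathcal L:\cK^\perp\to(\cK^\perp)^*$ has a uniformly bounded inverse.
By symmetry, a lower bound suffices.
Suppose that $\phi\in\cK^\perp$, $\|\phi\|_\cH=1$ and $\mathcal L\phi\to0$ in $(\cK^\perp)^*$ along a sequence $\lambda\to0$ on which $\mathbf z$ converges.
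For $l\ne i$, the operators $T_l^{-1}T_i$ tend weakly to zero.
Hence $T_i\phi'$ is at distance $o(1)$ from $\cK^\perp$ for each $\phi'\in\cK_{z_i}^\perp$.
By \eqref{eq:strong}, every weak limit of $T_i^{-1}\phi$ lies in $\cK_{z_i}^\perp\cap\ker L_{z_i}=\{0\}$.
It follows that $\int V^{p-1}\phi^2\to0$, and so $\langle P_k\phi,\phi\rangle\to0$.
This contradicts coercivity.

Let $\mathcal N(\phi)\coloneqq(V+\phi)_+^p-V^p-pV^{p-1}\phi$ and $\theta\coloneqq\min\{1,p-1\}$.
On the ball of radius $C\eta$ in $\cH$, the map $\mathcal N:\cH\to\cH^*$ has Lipschitz constant $O(\eta^\theta)$.
The contraction principle gives $\phi\in\cK^\perp$, continuous in $\mathbf z$, with $\|\phi\|_\cH\le C\eta$ and
\[
\mathcal R+\mathcal L\phi-c\mathcal N(\phi)=0\quad\text{on }\cK^\perp.
\]
By \eqref{eq:residual} and \eqref{eq:strong}, the function $\eta\sum_iT_i\hat\phi_{z_i}$ solves this equation up to $o(\eta)$.
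It also lies within $o(\eta)$ of $\cK^\perp$.
Therefore
\begin{equation}\label{eq:phi}
\phi=\eta\sum_iT_i\hat\phi_{z_i}+o(\eta)\quad\text{in }\cH.
\end{equation}

\medskip
The function $V+\phi$ solves $P_ku=cu_+^p$ if all the numbers
\[
\mathcal X_{i\alpha}(\mathbf z)\coloneqq\langle\mathcal R,Z_{i\alpha}\rangle+\langle\mathcal LZ_{i\alpha},\phi\rangle-c\int\mathcal N(\phi)Z_{i\alpha}
\]
vanish.
Treating the sets $\{|\phi|\le V/2\}$ and $\{|\phi|>V/2\}$ separately, we obtain
\[
\bigl|\mathcal N(\phi)-\tfrac12p(p-1)V^{p-2}\phi^2\bigr|\,|Z_{i\alpha}|\le C\bigl(V^{p-1-\theta}|\phi|^{2+\theta}+|\phi|^{p+1}\bigr).
\]
The integral of the right-hand side is $O(\eta^{2+\theta})$.
Moreover, $(V^{p-2}-V_i^{p-2})Z_{i\alpha}\to0$ in $L^{n/(2\gamma)}$.
Equations \eqref{eq:gradF}, \eqref{eq:residual} and \eqref{eq:phi} give
\[
\eta^{-2}\mathcal X_{i\alpha}(\mathbf z)=\partial_\alpha F_h(z_i)+o(1).
\]
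The limiting map has Brouwer degree $\pm1$ on $\mathcal U^m$, so $\mathcal X$ has a zero for small $\lambda$.

The corresponding function $u=(V+\phi)/U$ on $\Sph^n$ is positive and smooth by Proposition \ref{prop:green}.
The volume of $u^{2/\tau}g_k$ is $\int(V+\phi)^{p+1}dx=m\Vol(g_c)+o(1)$.
A fixed part of this volume lies in a ball of radius $C\lambda$, so $\max u\ge C^{-1}\lambda^{-\tau}$.

Finally, \eqref{eq:residual}, \eqref{eq:strong} and all later steps remain valid if $P_k$ is replaced by any $P_{k'}$ with $\|P_{k'}-P_k\|_{\cH\to\cH^*}\le\eta^3$.
We fix a small $\lambda$ and then choose $\epsilon'$ by Proposition \ref{prop:smooth}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:indefinite} and Proposition \ref{prop:seed} provide the tensor $h$, so Proposition \ref{prop:step} applies.
Choose disjoint open balls $B^{(j)}\subset B_1(0)$, and a sequence $m_j$ that takes every positive integer value infinitely often.
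Let $k_0=0$.
Fix $L'\ge L$ and $\epsilon'_0>0$ such that the smooth metrics within $\epsilon_0'$ of $g_c$ in $C^{L'}$ lie in $\cV$ and in the prescribed neighborhood.

Given $k_{j-1}$, we apply Proposition \ref{prop:step} with the ball $B^{(j)}$, with $m=m_j$, with derivatives up to order $L'+j$, and with
\[
\epsilon=2^{-j-1}\min\{1,\epsilon'_0,\dots,\epsilon'_{j-1}\}.
\]
This gives $k_j$ and $\epsilon_j'$.
The tensors $k_j$ converge in $C^\infty$ to an admissible tensor $k$, and $\|g_k-g_{k_j}\|_{C^{L'}}<\epsilon_j'$ for all $j\ge0$.

Let $g\coloneqq g_k$, with the Einstein filling of Lemma \ref{lem:filling}.
For every $j\ge1$, Proposition \ref{prop:step}(2) gives a smooth solution of \eqref{eq:PDE} for this one metric.
Its maximum exceeds $2^j$, and its volume differs from $m_j\Vol(g_c)$ by less than $2^{-j}$.
The indices with $m_j=m$ give the required sequence.
Since $k=k_1$ on $B^{(1)}$, the metric $g$ is not locally conformally flat.
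Proposition \ref{prop:green} gives coercivity and positivity of the Green function.
\end{proof}

\appendix
\section{Arithmetic for the test polynomials}\label{app:arith}
The coefficients in \eqref{eq:newton} are computed from three identities, in which $\Xi=\Xi_m$:
\begin{gather*}
(\Lambda_m-\alpha)(\Lambda_{m+1}-\alpha)=N_2+2(a-\alpha)N_1-\alpha(a-\alpha),\\
(\Lambda_m-\Lambda_j)(\Lambda_{m+1}-\Lambda_j)=(\Xi-\Xi_{j-1})(\Xi-\Xi_j),\\
(\Xi-\Xi_j)N_i=N_{i+1}+(i-j)(a+i+j)N_i.
\end{gather*}

\begin{lemma}\label{lem:partial}
For $a\ge29$, the partial sums in \eqref{eq:ti} satisfy $A_0,A_1,A_2<0$ and
\[
A_3\le-0.6|A_0|,\qquad A_4\le0.49|A_0|,\qquad A_5\le A_6\le-0.019|A_0|.
\]
\end{lemma}
\begin{proof}
For the polynomial \eqref{eq:test}, we multiply $100N_2+60aN_1-21a^2$ by $\Xi-\Xi_j$ for $j=3,4,11,12$.
The resulting coefficients are
\begin{align*}
\mathsf c_0&=-33264a^2(a+3)(a+4)(a+11)(a+12),\\
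\mathsf c_1&=396a(a+4)(149a^3+4085a^2+34064a+78000),\\
\mathsf c_2&=-15462a^4-261234a^3+850356a^2+29088000a+98280000,\\
\mathsf c_3&=-8496a^3-377604a^2-4975200a-19656000,\\
\mathsf c_4&=7779a^2+227400a+1638000,\qquad\mathsf c_5=-1540a-23600,\qquad\mathsf c_6=100.
\end{align*}
Since $\mathsf c_6>0$, we have $A_5\le A_6$.
Each $A_i/a^6$ is a polynomial in $\theta\coloneqq29/a\in(0,1]$.
The table lists its coefficients, with errors smaller than $1$.
\[
\begin{array}{crrrrrr}\toprule
&1&\theta&\theta^2&\theta^3&\theta^4&\theta^5\\\midrule
A_0&-33264&-34411&-12064&-1637&-74&0\\
A_1&-2027&-571&501&205&18&0\\
A_2&-10758&-6260&721&918&143&5\\
A_3&-19984&-22309&-8716&-1421&-99&-3\\
A_4&7663&17000&11184&2956&318&11\\
A_6&-4445&-997&2516&1151&153&5\\\bottomrule
\end{array}
\]
The two zero entries are exact.
Consider the six combinations
\[
A_0,\quad A_1,\quad A_2,\quad A_3-0.6A_0,\quad A_4+0.49A_0,\quad A_6-0.019A_0.
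\]
After division by $a^6$, each is negative at $\theta=0$ and at $\theta=1$, and its coefficients change sign at most once.
By Descartes' rule of signs, each is negative on $[0,1]$.
\end{proof}

\begin{lemma}\label{lem:24}
Let $n=24$ and $\hat f=(\Lambda-19)(\Lambda-\Lambda_4)(\Lambda-\Lambda_{11})(\Lambda-\Lambda_{40})$.
Then $\Sigma(f)<0$ for $\gamma$ near $1/2$.
\end{lemma}
\begin{proof}
At $\gamma=1/2$, the recurrence \eqref{eq:erec} gives $\se_b=(n-1)/(n-1-2b)$.
We multiply $N_2+18N_1-171$ by $\Xi-\Xi_j$ for $j=3,4,10,11,39,40$.
The nine summands of $\Sigma(f)$, divided by the absolute value of the first, are
\[
-1,\quad1.036,\quad-0.246,\quad-0.429,\quad1.253,\quad-1.575,\quad1.356,\quad-0.622,\quad0.200,
\]
with errors smaller than $0.001$.
Their sum is less than $-0.018$.
The claim follows by continuity in $\gamma$.
\end{proof}

\end{document}
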